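\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Law of the Last Branching near the Root\\ in Directed Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Poissonian last passage percolation consider the longest paths from the origin to $(t,t)$ and to $(t-d,t+d)$. For $d=t^\nu$, $\nu>2/3$, Ferrari and Spohn proved that their last branching occurs within distance $t^{5/3-\nu+o(1)}$ of the origin. We determine the limit law of the branching point in the whole range $t^{2/3}\ll d\ll t$. Its scales are $(t/d)^3$ and $(t/d)^2$, and its joint density with the length of the common trunk is given by the Tracy--Widom distribution function and a $5\times5$ determinant. We compute both tails of its distance from the origin, constants included. For $d$ proportional to $t$ we obtain an exact formula without rescaling.
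\end{abstract}

\section{Introduction and main result}

Last passage percolation asks for the longest directed path through a random medium. In a few planar models the length of this path is understood in great detail. Much less is known in closed form about the paths themselves, and about the way in which two of them separate. This paper computes one such law.

Let $\omega$ be a Poisson process of intensity one in the plane. A \emph{chain} is a set of points which is totally ordered for the coordinatewise order. For $S\le E$ let $L(S,E)$ be the size of a longest chain of $\omega$ in the rectangle $[S,E]$. A \emph{maximizer} is the piecewise linear path from $S$ to $E$ through such a chain. Usually there are many. For $v=(x,y)$ we call $y$ the height of $v$ and put $\theta(v)=\sqrt{xy}$. By~\cite{BDJ}, the law of
$$\chi(v)=\theta(v)^{-1/3}\big(L(0,v)-2\theta(v)\big)$$
converges, as $\theta(v)\to\infty$, to the Tracy--Widom distribution~\cite{TW}
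$$F_2(r)=\det(1-A^2).$$
Here $A$ is the operator on $L^2(0,\infty)$ with kernel $\Ai(r+u+u')$. A maximizer from $0$ to $(t,t)$ has transversal fluctuations with exponent $2/3$~\cite{Jo}.

Ferrari and Spohn~\cite{FS} studied the maximizers from the origin to two end points
$$E_1=(t,t),\qquad E_2=(t-d,t+d),\qquad 0<d<t.$$
Among all points at which a maximizer to $E_1$ meets a maximizer to $E_2$, let $J$ be the one with the largest sum of coordinates. This is the \emph{last branching point}. For $d$ of order $t^\nu$ their main theorem gives the following bounds, for every $\e>0$ and with probability tending to one. If $2/3<\nu<1$, then $|J|\le t^{5/3-\nu+\e}$. If $\nu\le2/3$, then $J$ is at distance at least $t^{2\nu-1/3-\e}$ from the end points.

Most later work concerns the second regime and the lattice model with exponential weights. The scale $d^{3/2}$ of the distance to the end points and the tails on that scale are the subject of~\cite{Pi,BSS,ZL,SS,BBS}, and finer properties of the tree of maximizers are found in~\cite{BF,BBB}. The Poisson model converges to the directed landscape~\cite{DOV,DV}. There, coalescence probabilities have recently been related to height covariances, for parallel semi-infinite geodesics in~\cite{ZR} and for point-to-line geodesics in~\cite{GQX}. For a single geodesic the one-point distribution is known~\cite{Liu}.

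We treat the first regime, where the branching is close to the root. The two directions differ by $d/t$. At distance $s$ from the origin this produces a separation $sd/t$, to be compared with fluctuations of size $s^{2/3}$. Hence $|J|$ should be of order $(t/d)^3=t^{3-3\nu}$. This order is within reach of the methods of~\cite{BSS,BBS}. Our aim is the distribution, for which we know of no earlier formula.

It is useful to have a second version of the branching point. Let $J^*$ be the last Poisson point which lies on \emph{all} maximizers to $E_1$ and to $E_2$, with $J^*=0$ if there is none. For any choice of the two maximizers, their last intersection lies between $J^*$ and $J$ as measured by the sum of coordinates.

To state the result, fix $r\in\R$ and set $R=(1-A^2)^{-1}=1+ARA$. For $u>0$ and $w\in\R$ let
$$f_k(u)=(-1)^k\Ai^{(k)}(r+u),\quad e_w(u)=e^{wu},\quad \cE_w=e^{rw-w^3/3},\quad \Phi_w=\cE_we_w-Ae_{-w},$$
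and define
$$a_k(w)=\la f_k,R\Phi_w\ra-w^k,\qquad b(w,w')=\la\Phi_w,R\Phi_{w'}\ra+\frac1{w+w'}.$$
On expanding, all integrals converge except possibly $\la e_w,e_{w'}\ra$, which is always to be read as $-1/(w+w')$. Since $\cE_w\cE_{-w}=1$, the functions $a_k$ and $b$ are entire. So is
\begin{equation}\label{G}
G(r;w_1,w_2;w_1',w_2')=\frac{F_2(r)}{(w_2-w_1)(w_2'-w_1')}
\det\begin{pmatrix}\la f_k,Rf_l\ra& a_k(w_j')\\ a_l(w_i)& b(w_i,w_j')\end{pmatrix}
\end{equation}
as a function of its last four variables. Here $k,l\in\{0,1,2\}$ and $i,j\in\{1,2\}$, so the matrix is $5\times5$. We write
$$g(r;w_1,w_2)=G(r;w_1,w_2;-w_2,-w_1).$$
The discrete counterpart of $G$ depends on positive parameters $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. It is
\begin{equation}\label{rho}
\rho_n(x,y;\alpha;\beta)=e^{-xy-(\alpha_1+\alpha_2)x-(\beta_1+\beta_2)y}
\det\Big[\sum_{m\ge3}c_{m-i}\,\tilde c_{m-j}\Big]_{i,j=0}^{n-1},
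\end{equation}
where $\sum c_kz^k=e^{xz}(z+\alpha_1)(z+\alpha_2)$, $\sum\tilde c_kz^k=e^{yz}(z+\beta_1)(z+\beta_2)$, and the empty determinant is $1$.

\begin{thm}\label{thm1}
Let $t\to\infty$.
\begin{itemize}
\item[i)] Suppose that $d/t^{2/3}\to\infty$ and $d/t\to0$. Write $J=(J_\parallel-J_\perp,J_\parallel+J_\perp)$. Then
$$\big((d/t)^3J_\parallel,\ (d/t)^2J_\perp,\ \chi(J)\big)$$
converges in distribution to a random vector $(T,\Xi,\chi)$ with density
\begin{equation}\label{density}
2\tau^{-4/3}\,g\Big(r;-\frac{\xi}{\tau^{2/3}},\frac{\tau-\xi}{\tau^{2/3}}\Big),\qquad (\tau,\xi,r)\in(0,\infty)\times\R^2.
\end{equation}
Replacing $J$ by $J^*$ changes the rescaled vector by $o(1)$ in probability.
\item[ii)] Suppose that $d=kt$ with $0<k<1$, and let $\lambda=\sqrt{(1+k)/(1-k)}$. Then $J$ is tight, and $(J^*,L(0,J^*))$ converges in total variation. In the limit $\Pb(J^*=0)=1-1/\lambda$ and, for $n\ge0$,
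$$\Pb\big(J^*\in dx\,dy,\ L(0,J^*)=n+1\big)=(1-1/\lambda)\,\rho_n(x,y;1,\lambda;1,1/\lambda)\,dx\,dy.$$
\end{itemize}
\end{thm}

Thus the exponent $5/3-\nu$ of~\cite{FS} is replaced by the exact exponent $3-3\nu$, for all $2/3<\nu\le1$. The atom in ii) is the limiting probability that there exist maximizers to $E_1$ and $E_2$ without a common Poisson point.

We obtain no formula for $\nu\le2/3$. The proof does exclude a degeneration of $J/t$ at the origin for $\nu=2/3$, a possibility left open in~\cite{FS}; see the end of Section~\ref{s2}, and~\cite{BBS} for exponential weights.

Formula (\ref{density}) is explicit enough to give sharp tails. In the last section we show that
$$\Pb(T\le\tau)\sim c_*\tau^{1/3}\quad(\tau\to0),\qquad
\Pb(T>\tau)\sim\frac{4\cdot3^8}{\pi}\,\tau^{-3}e^{-\tau/16}\quad(\tau\to\infty),$$
where $c_*=6\iint g(r;w,w)\,dw\,dr$ is finite and positive.

In the proof we replace the two end points by two Poisson rows, which can be moved down to any height without affecting $J^*$. The density of $J^*$ then becomes a sum of Schur functions. Several ingredients are borrowed. Moving the rows is the multi-line construction of P.~A.~Ferrari and Martin~\cite{FM}, combined with a form of the RSK isometry~\cite{DOV}; related boundary models appear in~\cite{BEMSS}. Disjoint maximizers are detected by a two-path gap, as in~\cite{DP}. The expression of non-collision probabilities through Schur functions follows~\cite{OC}. The analytic continuation in the boundary parameters goes back to Baik and Rains~\cite{BR}, and the comparison with nearby stationary models to~\cite{CG2}.

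\section{Last branching}\label{s2}

This section proves Theorem~\ref{thm1}. We use standard facts on Knuth equivalence, the RSK correspondence and Schur functions~\cite{Fu}, and the following three results. For a point process $\eta$ on $\R$, $\eta(z,z']$ denotes the number of its points in $(z,z']$.

\medskip\noindent
1. \emph{Burke property} (\cite{AD}, \cite[Theorem 3.1]{CG1}, \cite[Section 2]{FM}). Place particles at height $Y$ according to a Poisson process $\eta$ of intensity $\lambda$, independent of $\omega$, and sweep this line downwards. When it meets a point $(q,h)$ of $\omega$, the nearest particle to the left of $q$ jumps from its position $q'$ to $q$, and $(q',h)$ is called a \emph{dual point}. For $y<Y$, the particles at height $y$ and the dual points above height $y$ are independent Poisson processes of intensities $\lambda$ and $1$. The number of particles which have jumped across $X$ is
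\begin{equation}\label{flux}
\sup_{z\ge X}\big\{L((X,y),(z,Y))-\eta(X,z]\big\}.
\end{equation}
2. \emph{Exit points} (\cite[Section 3 and Corollary 4.4]{CG2}). With $\eta$ as above, let $\cZ$ be the set of $z\ge0$ which maximize $L(0,(z,y))-\eta(0,z]$. Then
\begin{equation}\label{exit}
y^{-2/3}\sup_{z\in\cZ}|z-y/\lambda^2|\quad\textrm{is tight as }y\to\infty,
\end{equation}
uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

\medskip\noindent
3. \emph{Scaling limit} (\cite[Theorems 1.7 and 1.8]{DV}, \cite{CH}). Use the coordinates
\begin{equation}\label{coord}
v=(\Delta^{-3}\tau-\Delta^{-2}\xi,\ \Delta^{-3}\tau+\Delta^{-2}\xi).
\end{equation}
Along any sequence $\Delta\to0$ there is a coupling in which $\Delta(L(0,v)-2\Delta^{-3}\tau)$ converges almost surely, locally uniformly on $\{\tau>0\}$, to a continuous field $\mathcal L(\tau,\xi)$. In this coupling, any sequence of maximizers from $0$ with end points in a compact subset of $\{\tau>0\}$ has a subsequence which converges, in the Hausdorff sense, to the graph of a continuous function $\xi(\tau)$. For fixed $\tau$, the law of the increments of $\mathcal L(\tau,\cdot)$ on a bounded interval is absolutely continuous with respect to Brownian motion of variance $2$.

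\medskip
We now define the \emph{two-row model} of height $Y\ge0$ with rates $0<\lambda_1<\lambda_2$. Keep the points of $\omega$ in $\R\times(0,Y)$. For $i=1,2$ put an independent Poisson process $\eta_i$ of intensity $\lambda_i$ on the line at height $Y+i$, called row $i$. Let $v=(x,y)$ with $0\le y\le Y$, and let $X$ be large. Among the points in $(x,X]\times(y,\infty)$ let $L_1$ be the size of a longest chain avoiding row 2, $L_2$ the size of a longest chain, and $L_{12}$ the largest size of a union of two chains. Set
$$W_i(v)=L_i-\eta_i(0,X],\qquad Q(v)=L_1+L_2-L_{12}.$$
Since $L(v,(z,Y))=o(z)$ and $\lambda_1<\lambda_2$, the chains realizing $L_i$ enter row $i$ at an abscissa which stays bounded as $X\to\infty$, and then follow that row. We call the resulting paths the \emph{$i$-maximizers} from $v$. In particular $W_i(v)$ does not depend on $X$ once $X$ is large. We define $J$ and $J^*$ as before, using the $1$- and $2$-maximizers from the origin. Now $J^*$ may belong to row 1.

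Two disjoint chains can be \emph{uncrossed} as follows. Call a point of their union covered if another point of the union lies strictly above it and strictly to its left. The uncovered points form a chain. So do the covered ones, since the union has no three pairwise incomparable points. A covered point is not in row 2, and it is not to the left of the first point of either original chain. It follows that $Q(v)\ge0$, with equality if and only if some $1$-maximizer and some $2$-maximizer from $v$ use disjoint chains. It also follows that $L_{12}-\eta_1(0,X]-\eta_2(0,X]$ is bounded and nondecreasing in $X$, so that $Q(v)$ too is independent of large $X$.

At height $Y$ we drop the second coordinate and have
\begin{equation}\label{top}
\begin{gathered}
Q(z)=\sup_{u\ge z}\{\eta_1(z,u]-\eta_2(z,u]\},\\
W_1(z)=-\eta_1(0,z],\qquad W_2(z)=Q(z)-\eta_2(0,z].
\end{gathered}
\end{equation}
Read from right to left, $Q$ is a stationary $M/M/1$ queue, so $\Pb(Q(z)=0)=1-\lambda_1/\lambda_2$. The jumps of $W_2$ are the arrivals and the unused services. By reversibility of the queue they form a Poisson process of intensity $\lambda_2$.

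\begin{lem}\label{lemchar}
$J^*=0$ if and only if $Q(0)=0$. A point $v$ added to $\omega$ in $(0,\infty)\times(0,Y)$ becomes $J^*$ if and only if, before it is added,
$$Q(v)=0\quad\textrm{and}\quad L(0,v)+W_i(v)=W_i(0),\quad i=1,2.$$
\end{lem}
\begin{proof}
The added point lies on all $i$-maximizers exactly when it increases $W_i(0)$, which is the second condition. It is then the last such point exactly when no point lies on all $1$- and $2$-maximizers from $v$. For large fixed $X$, join two points by an arrow if they are consecutive on one of these maximizers, and let the $i$-maximizers end in a sink $D_i$. Along an arrow between two points, the size of the longest chain from $v$ ending at the current point increases by one. So the directed paths from $v$ to $D_i$ are exactly the $i$-maximizers. By Menger's theorem, no single point separates $v$ from $\{D_1,D_2\}$ if and only if there are disjoint paths to $D_1$ and $D_2$, that is, $Q(v)=0$. The same argument applies to $v=0$.
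\end{proof}

The next lemma moves the rows down.

\begin{lem}\label{lemmove}
Let $0\le y<Y$. There are independent Poisson processes $\eta_1',\eta_2'$ of intensities $\lambda_1,\lambda_2$ and random constants $C_1,C_2$, all determined by the rows and the points above height $y$, with the following property. In the model of height $y$ with rows $\eta_1',\eta_2'$,
$$W_i'(v)=W_i(v)+C_i,\qquad Q'(v)=Q(v)$$
for all $v$ of height at most $y$. In particular, if $J^*$ lies below height $y$ in one of the two models, then it is the same point in both.
\end{lem}
\begin{proof}
Let $\omega_0$ be the part of $\omega$ between heights $y$ and $Y$. Sweep $\eta_1$ through $\omega_0$ to obtain particles $\eta_1'$ at height $y$ and dual points $\omega_1$. Then sweep $\eta_2$ through $\omega_1$ to obtain $\eta_2'$ and dual points $\omega_2$. By the Burke property $\eta_1',\eta_2'$ have the stated law.

Identify a set of points with the word of its abscissas, read from bottom to top and, within a row, from left to right. Chains become increasing subwords. Let $l_k$ be the largest size of a union of $k$ increasing subwords. Knuth equivalence $\equiv$ preserves $l_k$, and it is compatible with concatenation and with restriction of the letters to an interval. If a jump from $q'$ to $q$ turns the row $\eta$ into $\tilde\eta$, then row insertion of $q'$ into $\tilde\eta$ bumps $q$ and gives $\eta$. Hence $q\,\eta\equiv\tilde\eta\,q'$. Only finitely many jumps begin or end in a given bounded interval. Therefore, on every such interval,
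\begin{equation}\label{knuth}
\omega_0\,\eta_1\equiv\eta_1'\,\omega_1,\qquad \omega_1\,\eta_2\equiv\eta_2'\,\omega_2.
\end{equation}

Call $X$ a cut if no particle jumps across $X$ in either sweep. Given the points swept through, (\ref{flux}) vanishes with positive probability, because its first term is $o(z)$ and is zero for $z$ near $X$. As $\eta_2$ is independent of the first sweep, a given $X$ is a cut with positive probability. By ergodicity there are arbitrarily large cuts.

Let $X$ be a cut and $z<X$. A particle which leaves a dual point in $(z,X]$ ends in $(z,X]$, and the dual points of one particle are pairwise incomparable. Thus
\begin{equation}\label{cut}
l_1(\omega_i|_{(z,X]})\le\eta_i'(z,X],\qquad i=1,2.
\end{equation}
So in a word ending with $\eta_i'\omega_i$, a single chain gains nothing by using $\omega_i$.

Let $v$ have abscissa $x$, restrict all words to $(x,X]$, and let $\mathsf u$ be the word of the points above $v$ and below height $y$. By (\ref{knuth}) and (\ref{cut}),
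$$l_1(\mathsf u\,\omega_0\eta_1)=l_1(\mathsf u\,\eta_1'),\quad
l_1(\mathsf u\,\omega_0\eta_1\eta_2)=l_1(\mathsf u\,\eta_1'\eta_2'),\quad
l_2(\mathsf u\,\omega_0\eta_1\eta_2)\ge l_2(\mathsf u\,\eta_1'\eta_2').$$
For the reverse of the last inequality take two disjoint chains in the equivalent word $\mathsf u\,\eta_1'\omega_1\eta_2$. Let $z_1\ge z_2$ be their last letters in $\mathsf u\,\eta_1'$, with the value $x$ if there is none. Uncrossing their remaining parts gives one chain in $\omega_1|_{(z_1,X]}$ and one in $\omega_1\eta_2|_{(z_2,X]}$. By (\ref{knuth}) and (\ref{cut}) these have at most $\eta_1'(z_1,X]$ and $\eta_2'(z_2,X]$ points. We may therefore continue the two chains along $\eta_1'$ and $\eta_2'$ instead, and they remain disjoint.

Hence $L_1,L_2,L_{12}$ agree in the two models whenever $X$ is a cut. Let $X\to\infty$ along cuts. The statement on $J^*$ follows from Lemma~\ref{lemchar}.
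\end{proof}

We can now compute the law of $J^*$.

\begin{lem}\label{lemexact}
In the two-row model $\Pb(J^*=0)=1-\lambda_1/\lambda_2$, and for $x>0$, $0<y<Y$,
$$\Pb\big(J^*\in dx\,dy,\,L(0,J^*)=n+1\big)=\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\rho_n(x,y;\lambda_1,\lambda_2;\lambda_1^{-1},\lambda_2^{-1})\,dx\,dy.$$
Moreover $\rho_n(x,y;\alpha;\beta)$ is nonnegative, is nonincreasing in each $\alpha_i$ and $\beta_i$, and depends only on $xy$, $x\alpha$ and $y\beta$.
\end{lem}
\begin{proof}
The first claim follows from Lemmas~\ref{lemchar} and~\ref{lemmove} with $y=0$. For the second put $\ell(z)=L(0,(z,y))$. By the Mecke formula and the same lemmas, the density is the probability, in the model of height $y$, that $\ell(x)=n$, that $Q(x)=0$, and that $x$ maximizes both $\ell+W_1$ and $\ell+W_2$. By (\ref{top}), $W_2-W_1$ is nonincreasing. So it is enough that $x$ maximizes $\ell+W_2$ on $[0,x]$ and $\ell+W_1$ on $[x,\infty)$. Using (\ref{top}) again, our event is the intersection of $\{\ell(x)=n\}$ with
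\begin{align*}
H_-&=\{\ell(z)+\eta_1(z,u]+\eta_2(u,x]\le\ell(x)\textrm{ for all }0\le z\le u\le x\},\\
H_+&=\{\ell(z)-\ell(x)\le\eta_1(x,z]\le\eta_2(x,z]\textrm{ for all }z\ge x\}.
\end{align*}

Write $[y]$ for the Plancherel specialization, $s_\mu[y]=y^{|\mu|}\dim\mu/|\mu|!$. Let $\mu(z)$ be the RSK shape of the points in $[0,(z,y)]$, so that $\ell(z)=\mu_1(z)$. It is a Markov chain in $z$, which adds a box at rate $s_{\mu+\square}[y]/s_\mu[y]$, and $\Pb(\mu(x)=\mu)=e^{-xy}s_\mu[x]s_\mu[y]$. Hence $H_-$ and $H_+$ are independent given $\mu(x)=\mu$. Fix $\mu$ with $\mu_1=n$, and let $\mu'$ be the conjugate partition.

Including the points of the two rows in $(0,x]$ changes the shape $\mu$ to $\kappa$ with probability $e^{-(\lambda_1+\lambda_2)x}s_{\kappa/\mu}(\lambda_1,\lambda_2)s_\kappa[x]/s_\mu[x]$. The event $H_-$ says that $\kappa_1=n$. The dual Jacobi--Trudi and Cauchy--Binet formulas give
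\begin{equation}\label{left}
\Pb(H_-\mid\mu)=\mathsf p_\mu(x;\lambda_1,\lambda_2):=\frac{e^{-(\lambda_1+\lambda_2)x}}{s_\mu[x]}\det\big[c_{\mu_i'-i+j+2}\big]_{i,j=1}^n,
\end{equation}
with $c_k$ as in (\ref{rho}) for $\alpha=(\lambda_1,\lambda_2)$. This holds for arbitrary positive rates. By the definition of $H_-$, the function $\mathsf p_\mu$ is nonincreasing in the rates. By homogeneity it depends only on $\lambda_1x$ and $\lambda_2x$.

The event $H_+$ says that $\Lambda(z)=(n+\eta_2(x,z],\,n+\eta_1(x,z],\,\mu(z))$ is a partition for all $z\ge x$. For a partition $\Lambda=(N_2,N_1,\kappa)$ set
$$h(\Lambda)=\frac{s_\Lambda(\lambda_2,\lambda_1,[y])}{\lambda_2^{N_2}\lambda_1^{N_1}s_\kappa[y]}.$$
Pieri's rule, $\sum s_{\Lambda+\square}=(\lambda_1+\lambda_2+y)s_\Lambda$, shows that $h$ is harmonic for the chain $\Lambda(z)$ killed when it ceases to be a partition. For a Schur positive specialization $\varrho$, the branching rule gives $s_{(N,\kappa)}(\lambda,\varrho)=\sum\lambda^{N-|\gamma/\kappa|}s_\gamma(\varrho)$, summed over the horizontal strips $\gamma/\kappa$ with $\gamma_1\le N$. By Pieri's rule again,
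$$\sum_{k=0}^{N-\kappa_1}s_{(k)}(\varrho)\lambda^{-k}\le\frac{s_{(N,\kappa)}(\lambda,\varrho)}{\lambda^Ns_\kappa(\varrho)}\le\sum_{k=0}^\infty s_{(k)}(\varrho)\lambda^{-k}.$$
Applying this twice we get $h\le h_\infty:=e^{y/\lambda_1+y/\lambda_2}/(1-\lambda_1/\lambda_2)$, and $h\to h_\infty$ when $N_2-N_1$ and $N_1-\kappa_1$ tend to infinity. The latter happens almost surely along $\Lambda(z)$. By optional stopping $\Pb(H_+\mid\mu)=h(n,n,\mu)/h_\infty$. The columns of $(n,n,\mu)$ have lengths $\mu_i'+2$, so the dual Jacobi--Trudi formula yields
$$\Pb(H_+\mid\mu)=(1-\lambda_1/\lambda_2)\,\mathsf p_\mu(y;\lambda_1^{-1},\lambda_2^{-1}).$$

Finally, the partitions with $\mu_1=n$ correspond, through $m_i=\mu_i'+n-i+2$, to the sequences $m_1>\dots>m_n\ge3$. By Cauchy--Binet,
$$\sum_{\mu:\,\mu_1=n}e^{-xy}s_\mu[x]s_\mu[y]\,\mathsf p_\mu(x;\alpha)\,\mathsf p_\mu(y;\beta)=\rho_n(x,y;\alpha;\beta).$$
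This proves all the claims.
\end{proof}

The determinant in (\ref{rho}) has growing size. We reduce it to size five and take the limit.

\begin{lem}\label{lemlimit}
Let $\theta\to\infty$, $\epsilon=\theta^{-1/3}$, $n=2\theta+r/\epsilon$, $\alpha_i=e^{\epsilon w_i}$ and $\beta_i=e^{\epsilon w_i'}$. Then
$$\theta^{5/3}\rho_n(\theta,\theta;\alpha;\beta)-G(r;w_1,w_2;w_1',w_2')\to0,$$
locally uniformly on $\{w_1\ne w_2,\ w_1'\ne w_2'\}$. Consequently $G$ is nonnegative, and nonincreasing in each of its last four variables.
\end{lem}
\begin{proof}
We work in the Hardy space $H^2$ with orthonormal basis $z^m$, $m\ge0$. Let $N=n+2$ and $\mathsf b_i=z^ie^{-\theta z}$ for $0\le i<N$. Let $\Gamma$ be their Gram matrix and $\Pi$ the orthogonal projection onto their span. Define the $N\times3$ matrix $C=(\la\mathsf b_i,z^k\ra)_{k\le2}$ and the $N\times2$ matrix $V_\alpha=(\mathsf b_i(\alpha_j))$. Then
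\begin{equation}\label{border}
\begin{split}
(\alpha_2-\alpha_1)(\beta_2-\beta_1)e^{\theta^2}\rho_n
&=\det\begin{pmatrix}\Gamma-CC^{\top}&V_\alpha\\V_\beta^{\top}&0\end{pmatrix}\\
&=\det\begin{pmatrix}\Gamma&C&V_\alpha\\C^{\top}&1&0\\V_\beta^{\top}&0&0\end{pmatrix}.
\end{split}
\end{equation}
To see the first equality, index the first $N$ rows by the functions $(z-\alpha_1)(z-\alpha_2)\mathsf b_i$, $i<n$, followed by $\mathsf b_0,\mathsf b_1$. Do the same for the columns with $\beta$. These changes of basis have determinant one. The first $n$ rows of $V_\alpha$ and $V_\beta$ become zero, and their last two rows supply the prefactors. The upper left $n\times n$ block is the matrix in (\ref{rho}), up to signs $(-1)^{i+j}$.

Taking the Schur complement of $\Gamma$, we write (\ref{border}) as $\det\Gamma$ times a $5\times5$ determinant. Suppose first that all $\alpha_i,\beta_i<1$. Evaluation at $\alpha_i$ is then the scalar product with $k_{\alpha_i}=(1-\alpha_iz)^{-1}$. Replacing $z^k$ by $\mathsf d_k=(z-1)^k$, which does not change the determinant, we find entries of the three types
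\begin{equation}\label{entries}
\begin{gathered}
\la\mathsf d_k,(1-\Pi)\mathsf d_l\ra,\qquad
\la\mathsf d_k,(1-\Pi)k_{\alpha_i}\ra-(\alpha_i-1)^k,\\
\la k_{\beta_j},(1-\Pi)k_{\alpha_i}\ra-\frac1{1-\alpha_i\beta_j},
\end{gathered}
\end{equation}
where the second type occurs also with $\beta_j$ in place of $\alpha_i$.

Let $e^{\theta(z-1/z)}=\sum\mathsf j_mz^m$. For $f\in H^2$ let $Sf$ be the sequence of Fourier coefficients of $e^{\theta(z-1/z)}f$ with index $m\ge N$. It vanishes exactly when $e^{\theta z}f$ is a polynomial of degree less than $N$. So the kernel of $S$ is the range of $\Pi$. Since $|e^{\theta(z-1/z)}|=1$ on the unit circle, $SS^*=1-A_\theta^2$, where $A_\theta$ has entries $\mathsf j_{m+m'-N+1}$, $m,m'\ge N$. The Borodin--Okounkov identity~\cite{BO} states that $\det\Gamma=e^{\theta^2}\det(1-A_\theta^2)$. In particular $R_\theta=(1-A_\theta^2)^{-1}$ exists, and
$$1-\Pi=S^*R_\theta S,\qquad R_\theta=1+A_\theta R_\theta A_\theta.$$
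Furthermore, dropping the indices of $\alpha$ and $\beta$,
$$(Sk_\alpha)_m=\alpha^me^{\theta(1/\alpha-\alpha)}-\sum_{l\ge1}\mathsf j_{m+l}\,\alpha^{-l}.$$
Insert these formulas into (\ref{entries}). The $\mathsf j_m$ decay faster than any exponential. So all sums converge for all positive $\alpha,\beta$, except for one geometric series in the third type of entry. Together with the subtracted term this series equals
\begin{equation}\label{pole}
\frac{(\alpha\beta)^Ne^{\theta(1/\alpha-\alpha+1/\beta-\beta)}-1}{1-\alpha\beta},
\end{equation}
which is regular at $\alpha\beta=1$. By analytic continuation the resulting formula for $\rho_n$ holds for all positive parameters.

For the limit put $u=\epsilon(m-N)$, and write $(S\mathsf d_k)_m$ as a Cauchy integral over $z=e^{\epsilon\zeta}$, $\zeta=K+iv$, $|v|\le\pi/\epsilon$, with any fixed $K>0$. On this circle
$$|e^{\theta(z-1/z)}z^{-m}|=\exp\big(2\theta\sinh(\epsilon K)\cos(\epsilon v)-\epsilon Km\big)\le C_Ke^{-Ku-c_Kv^2},$$
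and $e^{\theta(z-1/z)}z^{-m}\to e^{\zeta^3/3-(r+u)\zeta}$. Hence $\epsilon^{-k-1}(S\mathsf d_k)_m\to f_k(u)$, with a bound $C_Ke^{-Ku}$ for every $K$. Regard sequences as step functions of $u$. The case $k=0$ shows that $A_\theta\to A$ in Hilbert--Schmidt norm. So $\det(1-A_\theta^2)\to F_2(r)>0$, $R_\theta\to R$ in norm, and $(Sk_\alpha)_m\to\Phi_w(u)$. Also $\epsilon$ times (\ref{pole}) converges to $(1-\cE_w\cE_{w'})/(w+w')$. By dominated convergence the entries (\ref{entries}) are
$$\epsilon^{k+l+1}(\la f_k,Rf_l\ra+o(1)),\qquad\epsilon^k(a_k(w_i)+o(1)),\qquad\epsilon^{-1}(b(w_i,w_j')+o(1)).$$
The $5\times5$ determinant thus carries a factor $\epsilon^7$, while $(\alpha_2-\alpha_1)(\beta_2-\beta_1)$ carries $\epsilon^2$. This proves the convergence. The last claim follows from Lemma~\ref{lemexact} and the continuity of $G$.
\end{proof}

Next we locate $J^*$ and compare it with $J$. We use the following \emph{exchange property}. If two maximizers from $0$ meet at a point $v$, then their parts before $v$ are both longest chains up to $v$, and so can be exchanged.

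For $y\le Y$ let $\cZ_i(y)$ be the set of $z\ge0$ which maximize $L(0,(z,y))+W_i(z,y)$. Every $i$-maximizer crosses height $y$ in $\cZ_i(y)$. By Lemma~\ref{lemmove} and the remark after (\ref{top}), the set $\cZ_i(y)$ satisfies (\ref{exit}) with $\lambda=\lambda_i$. The exchange property gives:
\begin{equation}\label{apart}
\begin{gathered}
\textrm{if }\cZ_1(y)\cap\cZ_2(y)=\emptyset,\textrm{ then no $1$-maximizer}\\
\textrm{meets a $2$-maximizer at height}\ge y.
\end{gathered}
\end{equation}

\begin{lem}\label{lemclose}
Let $\lambda_1=1$ and $\lambda_2=e^\Delta$, where $\Delta\to0$ and $\Delta^3Y\to\infty$. Let $y^*$ and $y_J$ be the heights of $J^*$ and $J$. Then $\Delta^3y^*$ is tight in $(0,\infty)$, and $\Delta^3(y_J-y^*)\to0$ in probability.
\end{lem}
\begin{proof}
We have $y^*\le y_J$. Let $y=\tau\Delta^{-3}$. The centres of $\cZ_1(y)$ and $\cZ_2(y)$ in (\ref{exit}) are at distance $(2+o(1))\tau^{1/3}y^{2/3}$. So by (\ref{apart}), $y_J<y$ with probability close to one if $\tau$ is large.

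In the other direction we claim:
\begin{equation}\label{together}
\textrm{if }Q(\cdot,y)>0\textrm{ on an interval }[z_-,z_+]\supset\cZ_1(y)\cup\cZ_2(y),\textrm{ then }y^*\ge y.
\end{equation}
By Lemma~\ref{lemmove} we may work in the model of height $y$. Let $q$ be the first point of row 1 to the right of $z_+$. Every $1$-maximizer uses $q$. A $2$-maximizer leaves $\omega$ at an abscissa $z\in\cZ_2(y)$. It then follows row 1 on $(z,u]$, where $u$ attains the supremum defining $Q(z)$ in (\ref{top}). Thus $Q(u)=0$, so $u>z_+$, and $\eta_1(z_+,u]\ge Q(z_+)>0$. Hence it also uses $q$. This proves (\ref{together}).

Now fix $\tau$ and write $z=y+\Delta^{-2}u$. By the scaling limit, $\Delta(L(0,(z,y))-y-z)$ converges to $\cA(u)=\mathcal L(\tau,-u/2)$. For the rows moved to height $y$, the signed counts $\Delta(\eta_i'(y,z]-(z-y))$ converge to Brownian motions $B_i(u)$ of variance $1$, with drifts $0$ and $1$ respectively. The processes $\cA,B_1,B_2$ are independent. The drift localizes the supremum in (\ref{top}), so $\Delta Q(z,y)$ converges jointly and locally uniformly to
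$$\mathsf Q(u)=\sup_{u'\ge u}(B_1-B_2)(u')-(B_1-B_2)(u).$$
This process is continuous, its law does not depend on $\tau$, and $\mathsf Q(0)>0$ almost surely. For small $\tau$, (\ref{exit}) confines both $\cZ_i(y)$ to a small neighbourhood of $u=0$ with probability close to one. With (\ref{together}) this proves the tightness.

For the second claim it is enough, by taking a fine grid of values of $\tau$, to show that $\Pb(y^*<y\le y_J)\to0$ for each fixed $\tau$. By (\ref{exit}) we may restrict to $|u|\le K$ with $K$ large. Since $\cA$ is locally Brownian, the functions $\cA-B_1$ and $\cA-B_2+\mathsf Q$ almost surely attain their maxima on $[-K,K]$ at unique points $Z_1$ and $Z_2$. In a coupling with almost sure convergence, $\cZ_i(y)$ shrinks to $Z_i$. If $Z_1\ne Z_2$, then (\ref{apart}) eventually applies. If $Z_1=Z_2$, then (\ref{together}) eventually applies, provided that $\mathsf Q(Z_1)>0$.

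It remains to show that $\mathsf Q(Z_1)>0$ almost surely. By absolute continuity we may take $\cA$ to be a Brownian motion of variance $1$. Then $Z_1<K$, and $Z_1$ is independent of the increments of
$$B=\tfrac12(\cA+B_1)-B_2,$$
which is a Brownian motion with drift. We have $B_1-B_2=B-\frac12(\cA-B_1)$, and $\cA-B_1$ is maximal at $Z_1$. Therefore $\mathsf Q(Z_1)\ge\sup_{Z_1\le u\le K}B(u)-B(Z_1)>0$.
\end{proof}

The map $(x,y)\mapsto(\lambda_1x,y/\lambda_1)$ preserves the law of $\omega$. So the statement on $y^*$ holds also for $\lambda_2=\lambda_1e^\Delta$ with $\lambda_1$ in a compact subset of $(0,\infty)$. The last lemma returns to the end points $E_1,E_2$. From now on
$$\Delta=\tfrac12\log\frac{t+d}{t-d},\qquad\lambda_1=1,\qquad\lambda_2=e^\Delta,$$
so that $E_i$ lies on the line $x=y/\lambda_i^2$. Let $\cM$ be the two-row model with these rates and height $2t$, built on the same $\omega$.

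\begin{lem}\label{lemtransfer}
Suppose that $d/t^{2/3}\to\infty$ and $\limsup d/t<1$. With probability tending to one, the points $J$ and $J^*$ for $E_1,E_2$ coincide with those of $\cM$.
\end{lem}
\begin{proof}
Choose $\delta$ and $h$ with $\Delta^{-3}\ll h\ll\delta^{-3}\ll t$. For $i=1,2$ let $\cM_i$ be a two-row model of height $2t$ on the same $\omega$, with rates $\lambda_ie^{-\delta}$ and $\lambda_ie^{\delta}$. Let $P_i$ be its point $J^*$, and let $y_i$ be the height of $E_i$. By Lemma~\ref{lemclose} and (\ref{exit}), the following hold with probability tending to one.
\begin{itemize}
\item[(a)] The height of $P_i$ lies in $(h,t)$.
\item[(b)] At height $y_i$, the point $E_i$ and all $i$-maximizers of $\cM$ lie strictly between the $2$-maximizers and the $1$-maximizers of $\cM_i$.
\item[(c)] In $\cM$ the sets $\cZ_1(h)$ and $\cZ_2(h)$ are disjoint.
\end{itemize}
Let $\pi$ be a maximizer to $E_i$ or an $i$-maximizer of $\cM$. Take a $1$-maximizer and a $2$-maximizer of $\cM_i$. Both pass through $P_i$, so by (a) and (b) the path $\pi$ meets one of them between $P_i$ and height $y_i$. Exchanging the initial parts produces a maximizer of $\cM_i$, which must contain $P_i$. Hence $P_i\in\pi$.

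Up to $P_i$, both families therefore consist of all maximizers from $0$ to $P_i$. In particular they agree up to height $h$. By (c) and the exchange property, there are no intersections at or above height $h$ in either setting.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm1}.}
By Lemma~\ref{lemtransfer} we may work in $\cM$.

\begin{proof}[Proof of i)]
Here $\Delta\sim d/t$, and we use the coordinates (\ref{coord}). The points $J$ and $J^*$ lie on a common $1$-maximizer. By Lemma~\ref{lemclose}, for large $K$ their heights lie in $[K^{-1}\Delta^{-3},K\Delta^{-3}]$ with probability close to one, and they differ by $o(\Delta^{-3})$. By (\ref{exit}) this maximizer crosses height $K\Delta^{-3}$ at a tight value of $\xi$. The scaling limit of maximizers now shows that the coordinates $(\tau,\xi)$ of $J$ and $J^*$ are tight in $(0,\infty)\times\R$, and that their difference tends to zero in probability. The same holds for the third component, since
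$$\chi(v)=\tau^{-1/3}\big(\mathcal L(\tau,\xi)+\xi^2/\tau\big)+o(1)$$
locally uniformly.

It remains to find the limit law for $J^*$ on compact sets. Let $v=(x,y)$ and $\theta=\theta(v)\sim\tau\Delta^{-3}$. By Lemma~\ref{lemexact} the density at $(v,n+1)$ is
$$(1-e^{-\Delta})\rho_n(\theta,\theta;\alpha_1,\alpha_2;\alpha_2^{-1},\alpha_1^{-1}),\qquad\alpha_i=\lambda_i\sqrt{x/y}.$$
We have $\theta^{1/3}\log\alpha_1\to-\xi\tau^{-2/3}$ and $\theta^{1/3}\log\alpha_2\to(\tau-\xi)\tau^{-2/3}$. By Lemma~\ref{lemlimit} the density is $\Delta\theta^{-5/3}(g+o(1))$, locally uniformly, with $g$ evaluated as in (\ref{density}). Finally $dx\,dy=2\Delta^{-5}d\tau\,d\xi$, and $r$ runs through a lattice of spacing $\theta^{-1/3}$. Since $2\Delta^{-4}\theta^{-4/3}\to2\tau^{-4/3}$, the limit has the density (\ref{density}).
\end{proof}

\begin{proof}[Proof of ii)]
Now $\lambda_2=\lambda$ is fixed. By (\ref{exit}) and (\ref{apart}), $J$ and $J^*$ are tight. By Lemma~\ref{lemexact}, below height $2t$ the law of $(J^*,L(0,J^*))$ in $\cM$ is exactly the stated one.
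\end{proof}

The argument of Lemma~\ref{lemtransfer} also gives information when $d=O(t^{2/3})$. Take a two-row model of height $t^2$ with rates $\exp(\pm Kt^{-1/3})$. For large $K$, with probability close to one, its point $J^*$ lies below height $t$ and its maximizers pass on both sides of $E_1$ and $E_2$. That point then lies on all maximizers to $E_1$ and $E_2$, and by Lemma~\ref{lemclose} its height is of order $t/K^3$. Hence $\lim_{\e\to0}\limsup_{t\to\infty}\Pb(|J|\le\e t)=0$.

\section{Tails of the limit law}

Put $\sigma=\tau^{1/3}$. By (\ref{density}), the density of $T$ is
\begin{equation}\label{fT}
f_T(\tau)=2\sigma^{-2}\iint g(r;m-\sigma/2,m+\sigma/2)\,dm\,dr.
\end{equation}

\begin{thm}\label{thm2}
The constant $c_*=6\iint g(r;w,w)\,dw\,dr$ is finite and positive, and
$$f_T(\tau)\sim\frac{c_*}{3}\,\tau^{-2/3}\quad(\tau\to0),\qquad
f_T(\tau)\sim\frac{3^8}{4\pi}\,\tau^{-3}e^{-\tau/16}\quad(\tau\to\infty).$$
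\end{thm}

\begin{proof}
We rewrite the matrix in (\ref{G}), derive a global bound on $g$, and then treat the two limits. Constants $c,C>0$ may change from line to line.

\emph{The matrix.} Let $r_\pm=\max(\pm r,0)$, $s=\sqrt{r_+}$, $s_1=\max(s,1)$ and $\e=e^{s_1^3/3-rs_1}$. Write
$$I[\psi]=\frac1{2\pi i}\int_{s_1+i\R}e^{\zeta^3/3-r\zeta}\psi(\zeta)\,d\zeta.$$
At $\zeta=s_1+iv$ the exponential has modulus $\e e^{-s_1v^2}$. Let $p,q\ge s_1+1$. From $\int_\R\Ai(r+u)e^{pu}du=\cE_{-p}$ we get
$$f_k(u)=I[\zeta^ke^{-u\zeta}],\qquad
\Phi_{-p}(u)=\int_{-\infty}^0\Ai(r+u+u')e^{pu'}du'=I\Big[\frac{e^{-u\zeta}}{p-\zeta}\Big].$$
Hence $\|f_k\|\le Cs_1^2\e$, $\|\Phi_{-p}\|\le C\e$ and $\|A\|\le C\e$. Recall also that $\|A\|<1$. The definition of $\Phi_w$ gives
\begin{equation}\label{reflect}
Ae_p=\cE_{-p}e_{-p}-\Phi_{-p},\qquad R\Phi_p=\cE_p\big(e_p-RA\Phi_{-p}\big).
\end{equation}
A row or column of the matrix has an index $k\in\{0,1,2\}$, a negative parameter $-p$, or a positive parameter $p$. Attach to it the vector $\varphi=f_k$, $\Phi_{-p}$ or $-\cE_pA\Phi_{-p}$, respectively. Then the matrix equals $M+(\la\varphi_i,R\varphi_j'\ra)$, where the entries of $M$ are symmetric in their two labels and are given by
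\begin{equation}\label{M}
\begin{aligned}
M(k,l)&=0,& M(-p,-q)&=-\frac1{p+q},\\
M(k,-p)&=-(-p)^k,& M(p,-q)&=-\cE_p\,I\Big[\frac1{(\zeta-p)(\zeta-q)}\Big],\\
M(k,p)&=\cE_p\,I\Big[\frac{\zeta^k}{\zeta-p}\Big],\ & M(p,q)&=\cE_p\cE_q\Big(\la\Phi_{-p},\Phi_{-q}\ra-\frac1{p+q}\Big).
\end{aligned}
\end{equation}
The three entries without a positive parameter are immediate. For the others, the second identity in (\ref{reflect}) gives
\begin{gather*}
M(k,p)=\cE_p\la f_k,e_p\ra-p^k,\qquad M(p,-q)=\cE_p\la e_p,\Phi_{-q}\ra+\frac1{p-q},\\
M(p,q)=\cE_q\la\Phi_p,e_q\ra-\cE_p\cE_q\la Ae_p,\Phi_{-q}\ra+\frac1{p+q}.
\end{gather*}
These reduce to (\ref{M}) by using, in this order, the identity $\cE_p\int_\R f_ke_p=p^k$, the identity
$$(p-q)\la e_p,Ae_q\ra=\cE_{-p}-\Phi_{-p}(0)-\cE_{-q}+\Phi_{-q}(0),$$
and the first identity in (\ref{reflect}).

\emph{A global bound.} Let $\psi_s(p)=p^3/3-ps^2+2s^3/3$ for $p\ge s$, and $\psi_s(p)=0$ for $p<s$. We claim that
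\begin{equation}\label{bound}
g(r;w_1,w_2)\le C(1+|w_1|+|w_2|)^C\,e^{C|r|-cr_-^{3/2}}\,e^{-\frac43s^3-\psi_s(w_2)-\psi_s(-w_1)}.
\end{equation}
By Lemma~\ref{lemlimit}, lowering the parameters increases $G$. Put $K=s_1+1+|w_1|+|w_2|$. In $G(r;w_1,w_2;-w_2,-w_1)$ lower the first and third parameters to $-K$. Lower each of the other two to $-K-1$ if it is smaller than $s_1+1$. Now (\ref{M}) applies, and the denominator in (\ref{G}) has modulus at least one.

Give the three kinds of rows and columns the weights $\e$, $1/\e$ and $\cE_p$, respectively. Up to a factor $CK^2\max(1,\e)^2$, each $\|\varphi\|$ is at most its weight, and each entry of $M$ is at most the product of its two weights in modulus. Expand the determinant in minors of $M$ and complementary minors of $(\la\varphi_i,R\varphi_j'\ra)$. A minor of the latter of size $n\le5$ is bounded by $\|R^{\wedge n}\|$ times the product of the norms of its vectors. If $\gamma_1\ge\gamma_2\ge\dots$ are the eigenvalues of $A^2$, then
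$$F_2(r)\|R^{\wedge n}\|=\prod_{i>n}(1-\gamma_i)\le e^{5-\tr A^2},$$
and $\tr A^2=\int_0^\infty u\Ai(r+u)^2du\ge cr_-^{3/2}-C$. The product of all ten weights is $\e^2$, times a factor $\e\cE_p$ for each positive parameter $p$. For $r\ge1$ we have $\e^2=e^{-4s^3/3}$ and $\e\cE_p=e^{-\psi_s(p)}$. For $r<1$ these hold as upper bounds, up to a factor $Ce^{C|r|}$. Finally $\psi_s(p)\le C(1+|r|)$ for $p<s_1+1$. This proves (\ref{bound}).

\emph{Small $\tau$.} The bound (\ref{bound}) gives $c_*<\infty$ and allows dominated convergence in (\ref{fT}). Suppose that $g(r;w,w)=0$ for some $r$ and $w$. Being nonnegative and nonincreasing, $G(r;\cdot)$ then vanishes on an orthant, and being entire it vanishes identically. This cannot happen for almost every $r$, because (\ref{density}) is a probability density. Hence $c_*>0$.

\emph{Large $\tau$.} Put $p=\sigma/2+m$ and $q=\sigma/2-m$, so that $w_1=-q$ and $w_2=p$. The last exponent in (\ref{bound}) is minus
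$$\Theta=\tfrac43s^3+\psi_s(p)+\psi_s(q).$$
This function is homogeneous of degree three in $(\sigma,s,m)$ and is at least $c(s^3+|m|^3)$. Since $\psi_s$ is convex, $\Theta\ge\frac43s^3+2\psi_s(\sigma/2)$. The right side equals $\frac83s^3-\sigma s^2+\sigma^3/12$ for $s\le\sigma/2$, and is at least $\sigma^3/6$ otherwise. So $\Theta$ has the minimum $\sigma^3/16$, attained only at $s=\sigma/4$, $m=0$. By (\ref{bound}), the complement of
$$\mathcal N=\{|s-\sigma/4|\le\sigma/100,\ |m|\le\sigma/100\}$$
contributes $O(e^{-(1/16+c)\sigma^3})$ to (\ref{fT}).

On $\mathcal N$ the number $\e$ is exponentially small, $F_2(r)\to1$ and $\|R-1\|=O(\e^2)$. The last two rows have parameters $-q,p$, and the last two columns $-p,q$. The first three rows and columns correspond to the polynomials $1,\zeta,\zeta^2$. By row and column operations replace these by $1,\zeta+p,\zeta(\zeta+p)$ for the rows, and by $1,\zeta+q,\zeta(\zeta+q)$ for the columns. Divide the second and third rows and columns by $\e$, the last row by $\cE_p$, and the last column by $\cE_q$.

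By (\ref{M}) all entries are now $O(\sigma^C)$, and the matrix is block diagonal up to errors $O(\sigma^C\e)$. The first and fourth rows and columns form the block $\left(\begin{smallmatrix}0&-1\\-1&-1/\sigma\end{smallmatrix}\right)$, of determinant $-1$. With $\zeta_3=-p$ and $\zeta_3'=-q$, the other block has determinant
$$\e^{-4}I^{\otimes4}\Big[\zeta_2\zeta_2'\prod_{i=1}^2(\zeta_i+p)(\zeta_i'+q)\,\det\Big(\frac1{\zeta_i+\zeta_j'}\Big)_{i,j=1}^3\Big].$$
By Cauchy's formula and symmetrization this equals
$$-\frac{1}{4\sigma\e^4}\,I^{\otimes4}\Big[\frac{(\zeta_1-\zeta_2)^2(\zeta_1'-\zeta_2')^2}{\prod_{i,j=1}^2(\zeta_i+\zeta_j')}\prod_{i=1}^2\frac{(\zeta_i+p)^2(\zeta_i'+q)^2}{(\zeta_i-q)(\zeta_i'-p)}\Big].$$
Substitute $\zeta=s+iv/\sqrt s$ in each variable, so that $\e^{-1}e^{\zeta^3/3-r\zeta}\to e^{-v^2}$. By dominated convergence, all factors other than the two squared differences may be evaluated at $s$, and $\frac12\e^{-2}I^{\otimes2}[(\zeta_1-\zeta_2)^2]\sim-1/(8\pi s^2)$. The denominator in (\ref{G}) is $\sigma^2$, and $\cE_p\cE_q\e^4=e^{-\Theta}$. We obtain, uniformly on $\mathcal N$,
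$$g(r;-q,p)\sim\frac{(s+p)^4(s+q)^4}{2^{10}\pi^2\sigma^3s^8(p-s)^2(q-s)^2}\,e^{-\Theta},\quad
\Theta=\frac{\sigma^3}{12}+\sigma m^2-\sigma r+\frac83r^{3/2}.$$
At the minimum of $\Theta$ the prefactor is $3^8/(4\pi^2\sigma^7)$, and $\partial_m^2\Theta=2\sigma$, $\partial_r^2\Theta=8/\sigma$. Laplace's method contributes the factor $2\pi/\sqrt{16}=\pi/2$. By (\ref{fT}),
$$f_T(\tau)\sim2\sigma^{-2}\cdot\frac{3^8}{4\pi^2\sigma^7}\cdot\frac\pi2\,e^{-\sigma^3/16}=\frac{3^8}{4\pi}\,\tau^{-3}e^{-\tau/16},$$
as claimed.
\end{proof}

\end{document}
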